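\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Exterior Calculus for Arbitrary Data Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Borel probability measure on Euclidean space carries an exterior calculus, and this calculus is shown to be the small-bandwidth limit of a kernel construction. No manifold, density, dimension, doubling or Poincar\'e hypothesis is made. One bistochastic Gaussian kernel is used to weight the simplices spanned by the data. In every degree, the resolvents and heat semigroups of the resulting combinatorial Hodge Laplacians converge to those of the measure. For compactly supported measures the limit is recovered from samples, with parameters that do not depend on the measure, and a Galerkin step recovers each eigenvalue. In positive degree such an additional limit is shown to be unavoidable. The limiting calculus is then computed for the Lorenz~63 attractor. Its tangent spaces are the center-unstable planes, its $L^2$ Betti numbers are $1,1,0$, and every fixed eigenvalue of the kernel Laplacians on functions and on 1-forms tends to zero with the bandwidth. In particular, the two visible holes of the attractor yield only one harmonic 1-form.
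\end{abstract}

\maketitle

\section{Introduction}

Kernel methods for manifold learning start from points $x_1,\dots,x_N$ sampled from a probability measure $\mu$ on $\R^n$, and form the weights $\exp(-|x_i-x_j|^2/4\e)$. When $\mu$ has a smooth positive density on a closed submanifold, suitable normalizations of these weights approximate the heat semigroup on functions \cite{BN,CL}. The spectral exterior calculus (SEC) of Berry and Giannakis \cite{BG} showed that the same input also yields vector fields, differential forms, and the Laplacian on 1-forms, whose kernel detects holes in the data.

These algorithms run on any data set, whether or not it lies on a manifold. Berry and Giannakis applied the SEC to the Lorenz~63 attractor, which is a fractal, and found two eigenforms circulating around its holes. They suggested that an exterior calculus should exist on spaces without differentiable structure. They also identified the obstacle: on such spaces neither the limit $\e\to0$ of the kernel operators nor the operator that it should produce was known \cite[Section~9]{BG}.

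Table~\ref{tab} summarizes the convergence results for forms that are closest to ours. Those that start from data assume a manifold \cite{BG,LWZ,LM,Le}. Hinz and Kommer \cite{HK} allow non-smooth spaces, but start from a given local Dirichlet form and approximate the norms of fixed forms. Hodge theory on metric spaces at a fixed scale was developed in \cite{BSSS}, and numerical methods for forms on general data in \cite{JL}. Alikhanloo and Hinz \cite{AH} constructed scalar Laplacians on hyperbolic attractors from the unstable manifolds, which a kernel method is not given.

\begin{table}[ht]
\caption{\label{tab}Convergence results for differential forms.}
\small
\begin{tabular}{lll}
\hline
Reference & Space & What converges\\
\hline\hline
Berry--Giannakis \cite{BG} & closed manifold & Galerkin eigenpairs on 1-forms\\
Lerch et al.\ \cite{LWZ} & closed manifold & energies $\|d\omega\|^2$ of fixed forms\\
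Lee--Maggs \cite{LM} & closed manifold & inner products and energies of fixed forms\\
L\^e \cite{Le} & closed manifold & spectra, using estimated tangent spaces\\
Hinz--Kommer \cite{HK} & given Dirichlet space & norms of fixed forms\\
This paper & any measure on $\R^n$ & resolvents and semigroups in all degrees\\
\hline
\end{tabular}
\end{table}

In this paper we remove the manifold hypothesis in all degrees. We build a weighted cochain complex from a single Markov kernel, and prove that for \emph{every} probability measure its Hodge Laplacians converge to those of a complex determined by the measure alone (Theorem~\ref{main}). The construction uses no estimate of a dimension or a tangent space. For compactly supported measures it is consistent from samples (Theorem~\ref{data}). We then determine the limit for the Lorenz attractor (Theorem~\ref{lorenz}). The answer differs from the one suggested by the experiment in \cite{BG}: there is one harmonic 1-form, not two.

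There are two difficulties. First, the local covariance of a singular measure need not converge, so that the cochain inner products need not converge either. We show that the covariance does converge along those directions in which the measure carries currents, and that the Laplacian sends all other components to infinite energy. Second, such currents are only square integrable, so cochains must be interpolated with an $L^2$ bound that survives arbitrary variations of the mass. For our kernel this bound is the fact that a Gaussian channel followed by any randomization has bounded Fisher information.

Several ingredients are borrowed. The kernel is of the bistochastic type of Coifman and Hirn \cite{CH}, and its action on functions was studied in \cite{KP,KO}. Product weights on simplices appear in \cite{BSSS,HK,LWZ}. Interpolation of cochains is due to Whitney \cite{Wh}, and its use for Hodge Laplacians to Dodziuk \cite{Do}. Identity \eqref{score} is the integration by parts behind the van Trees inequality \cite{GL}, and Section~\ref{secproof} follows the pattern of Mosco convergence on varying spaces \cite{KS}. The limiting complex extends the Sobolev spaces of Bouchitt\'e, Buttazzo and Seppecher \cite{BBS} to forms. Related notions of tangent bundles and forms appear in \cite{AM,Gi}.

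The paper is arranged as follows. Section~\ref{secover} describes the construction and states the two main theorems. Section~\ref{seccalc} develops the calculus of a measure, and Section~\ref{secconv} proves convergence. Section~\ref{secdata} treats sampled data and eigenvalues, and Section~\ref{seclor} the Lorenz attractor. Section~\ref{secdisc} discusses the scope of the results. Appendix~\ref{app} shows that the normalization used in \cite{BG} has no limit in this generality, and that eigenvalues cannot be estimated by a single limit.

\section{Overview of the construction and main results}\label{secover}

We identify $k$-vectors with $k$-covectors through the Euclidean metric and denote their space by $\Lambda^k$. The space $\Omega^k$ consists of the bounded smooth $k$-forms on $\R^n$ with bounded derivatives of all orders. All spaces are real.

\subsection{The Markov kernel}

Let $\nu$ be a probability measure on $\R^n$ and $\e>0$. Put $\gamma(x)=(2\pi\e)^{-n/2}e^{-|x|^2/2\e}$ and $q=\gamma*\nu$, and define
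\begin{equation}\label{kernel}
p(x,y)=\int_{\R^n}\frac{\gamma(x-z)\gamma(y-z)}{q(z)}\,dz .
\end{equation}
The integral is finite, since $q(z)\ge c\,e^{-(|z|+r)^2/2\e}$ for some $c,r>0$. The kernel is positive and symmetric, and $\int p(x,y)\,d\nu(y)=1$ for every $x\in\R^n$. It equals $e^{-|x-y|^2/4\e}$ times a Gaussian average of $1/q$ about $(x+y)/2$, up to a constant. Thus it is the usual Gaussian kernel, normalized at the midpoint rather than at the endpoints. One step of the Markov chain adds Gaussian noise to a point, and then draws a new point from the posterior distribution with prior $\nu$.

\subsection{Cochains and their Laplacians}

We weight a simplex by the probability density of $k+1$ independent steps from a common point,
\[
w_k(y_0,\dots,y_k)=\int p(x,y_0)\cdots p(x,y_k)\,d\nu(x).
\]
Let $C^k$ be the Hilbert space of alternating functions $c(y_0,\dots,y_k)$ with norm
\begin{equation}\label{norm}
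\|c\|^2=\frac{k!}{(k+1)(2\e)^k}\int c^2\,w_k\,d\nu^{k+1}.
\end{equation}
The coboundary $d_\e c(y_0,\dots,y_{k+1})=\sum_i(-1)^ic(y_0,\dots,\widehat{y_i},\dots,y_{k+1})$ is bounded, because integrating one variable out of $w_{k+1}$ gives $w_k$. With $\delta_\e$ its adjoint, we set
\[
\Delta_{k,\e}=d_\e\delta_\e+\delta_\e d_\e\quad\text{on } C^k.
\]
If $\nu$ has masses $m_i$ at points $x_i$, this is a matrix built from the Markov matrix $P_{ij}=p(x_i,x_j)m_j$. The simplex $(i_0,\dots,i_k)$ has weight $\sum_jm_jP_{ji_0}\cdots P_{ji_k}$, and $\Delta_{0,\e}=(\Id-P^2)/2\e$.

Forms and cochains are connected by the de Rham and Whitney maps,
\begin{align*}
R\omega(y_0,\dots,y_k)&=\int_{[y_0,\dots,y_k]}\omega,\\
W_\e c(x)&=\int c(y_0,\dots,y_k)\,p(x,y_0)\,d_xp(x,y_1)\wedge\dots\wedge d_xp(x,y_k)\,d\nu^{k+1}.
\end{align*}
The first integral is over the oriented affine simplex. Stokes' theorem gives $d_\e R=Rd$.

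\subsection{The exterior calculus of a measure}

Let $\mu$ be a Borel probability measure on $\R^n$, and let $L_k=L^2(\mu;\Lambda^k)$. For $k\ge1$, let $D_k$ be the set of $v\in L_k$ for which there is an element $\delta v\in L_{k-1}$ with
\begin{equation}\label{defdelta}
\ip{d\omega,v}=\ip{\omega,\delta v}\qquad\text{for all }\omega\in\Omega^{k-1}.
\end{equation}
In other words, the current $v\mu$ and its boundary both have square-integrable densities with respect to $\mu$. Put $D_0=L_0$, with $\delta=0$ there. The \emph{$k$-forms of $\mu$} are the elements of the closure $H_k$ of $D_k$ in $L_k$, and $\Pi_k$ is the orthogonal projection onto $H_k$. The exterior derivative $d$ is the adjoint of $\delta\colon D_{k+1}\subset H_{k+1}\to H_k$, and
\[
\Delta_k=d\delta+\delta d\quad\text{on }H_k.
\]
We show in Section~\ref{seccalc} that $\Delta_k$ is self-adjoint, that $H_k$ consists of the $L^2$ sections of a field of subspaces $T_k(x)\subset\Lambda^k$, and that on a manifold these are the classical objects.

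We write $\lambda_{0,k}\le\lambda_{1,k}\le\cdots$ for the min-max values of $\Delta_k$. They list the eigenvalues below the essential spectrum and, if these are finite in number, repeat the bottom of the essential spectrum. We put $\lambda_{j,k}=\infty$ if $j\ge\dim H_k$.

\subsection{Main results}

\begin{theorem}[convergence for every measure]\label{main}
Let $\mu$ be any Borel probability measure on $\R^n$. Build the cochains from $\nu=\mu$ or, more generally, from $\nu=(1-\theta_\e)\mu+\theta_\e\rho_\e$, where $0\le\theta_\e\to0$ and the $\rho_\e$ are arbitrary probability measures. Let $k\ge0$ and $\omega,\omega'\in\Omega^k$, and let $F$ be a continuous function on $[0,\infty)$ vanishing at infinity. Then, as $\e\to0$,
\begin{align}
W_\e F(\Delta_{k,\e})R\omega&\longrightarrow F(\Delta_k)\Pi_k\omega\quad\text{in }L^2(\mu;\Lambda^k),\label{strong}\\
\ip{R\omega',F(\Delta_{k,\e})R\omega}&\longrightarrow\ip{\omega',F(\Delta_k)\Pi_k\omega}.\label{weak}
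\end{align}
\end{theorem}

The admissible functions $F$ give the resolvent, the heat semigroup, and the projection onto the eigenforms of any isolated eigenvalue. The term $\theta_\e\rho_\e$ allows arbitrary outliers of vanishing total mass.

\begin{theorem}[the calculus of the Lorenz attractor]\label{lorenz}
Let $\mu$ be the SRB measure of the Lorenz equations with parameters $(10,28,8/3)$, and let $E(x)$ be the center-unstable plane at $x$.
\begin{enumerate}[(i)]
\item For $\mu$-a.e.\ $x$, we have $T_1(x)=E(x)$, $T_2(x)=\Lambda^2E(x)$, and $T_3(x)=0$.
\item The kernels of $\Delta_0$ and $\Delta_1$ are one-dimensional, and $\Delta_2\ge c$ for some $c>0$.
\item We have $\lambda_{j,0}=\lambda_{j,1}=0$ for all $j$. Consequently, for each fixed $j$, the $j$-th eigenvalues of $\Delta_{0,\e}$ and $\Delta_{1,\e}$ tend to $0$ as $\e\to0$.
\end{enumerate}
\end{theorem}

We prove these theorems in Sections~\ref{secproof} and~\ref{seclorproof}, respectively.

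\section{Hilbert spaces and operators associated with a measure}\label{seccalc}

The space $\Omega^k$ is dense in $L_k$, so \eqref{defdelta} determines $\delta v$, and $\delta$ is closed. Since $d^2=0$ on smooth forms, $\delta$ maps $D_k$ into $D_{k-1}$ and $\delta^2=0$. Hence $(H_k,\delta)$ is a Hilbert complex \cite{BL}. In particular, $\Delta_k$ is self-adjoint and nonnegative, and $\ker\Delta_k=\ker\delta\cap(\ran\delta)^\perp$. As the ranges of $d$ and $\delta$ are orthogonal,
\begin{equation}\label{split}
(1+t\Delta_k)^{-1}=(1+t\delta d)^{-1}+(1+td\delta)^{-1}-1,\qquad t>0.
\end{equation}
The same identity holds for $\Delta_{k,\e}$.

\begin{lemma}[tangent spaces]\label{tangent}
There are measurable fields of subspaces $T_k(x)\subset\Lambda^k$ such that $H_k=\{v\in L_k:v(x)\in T_k(x)\text{ a.e.}\}$. They satisfy $T_k(x)\subset\Lambda^kT_1(x)$ a.e.
\end{lemma}

\begin{proof}
For $\alpha\in\Omega^l$ and $v\in D_k$ with $l<k$, define $\iota_\alpha v$ by $\ip{\omega,\iota_\alpha v}=\ip{\alpha\wedge\omega,v}$. Then $\iota_\alpha v\in D_{k-l}$, because
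\[
\ip{d\omega,\iota_\alpha v}=(-1)^l\big(\ip{\alpha\wedge\omega,\delta v}-\ip{d\alpha\wedge\omega,v}\big).
\]
Taking $l=0$, we see that $H_k$ is invariant under multiplication by $\Omega^0$, and hence by $L^\infty(\mu)$. It is therefore the space of sections of the field $T_k(x)$ spanned by the values of a countable dense subset of $D_k$. Taking $l=k-1$ and $\alpha$ constant, we see that all contractions of $v(x)$ to vectors lie in $T_1(x)$. This means that $v(x)\in\Lambda^kT_1(x)$.
\end{proof}

Thus $\Pi_k$ acts pointwise, by a field of orthogonal projections $\Pi_k(x)$.

\begin{lemma}[approximation by smooth forms]\label{graph}
A pair $(\alpha,\beta)\in L_k\times L_{k+1}$ is a limit of pairs $(\omega,d\omega)$ with $\omega\in\Omega^k$ if and only if $\Pi_k\alpha\in\dom d$ and $d\Pi_k\alpha=\Pi_{k+1}\beta$.
\end{lemma}

\begin{proof}
By \eqref{defdelta}, the orthogonal complement of the set of pairs $(\omega,d\omega)$ is $\{(-\delta v,v):v\in D_{k+1}\}$. So $(\alpha,\beta)$ lies in the closure exactly when $\ip{\alpha,\delta v}=\ip{\beta,v}$ for all $v\in D_{k+1}$. This is the stated condition, since $v\in H_{k+1}$ and $\delta v\in H_k$.
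\end{proof}

In particular, $d\Pi_k\omega=\Pi_{k+1}d\omega$ for smooth $\omega$, and the forms $\Pi_k\omega$ are a core for $d$. The contraction formula above shows that the kernels of the $\Pi_k$ form an ideal. Hence the wedge product of smooth forms descends to the calculus of $\mu$, and obeys the Leibniz rule there. In degree zero, $\Delta_0$ is the generator of the closed form $\int|\Pi_1\nabla f|^2\,d\mu$ of \cite{BBS}.

\begin{exmp}\label{smooth}
Let $\mu$ have a smooth positive density on a compact smooth submanifold $\mathcal M$, possibly with boundary. Smooth tangent $k$-vector fields supported in the interior lie in $D_k$. If $f$ vanishes on $\mathcal M$, then $\Pi_1df=0$ by Lemma~\ref{graph}. Hence $T_k=\Lambda^kT\mathcal M$, and $d$ is the closure of the exterior derivative on forms smooth up to the boundary. Thus $\Delta_k$ is the weighted Hodge Laplacian with absolute boundary conditions.
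\end{exmp}

The inclusion in Lemma~\ref{tangent} can be strict. On the carpets of positive area studied in \cite{HT}, the curl is not closable and $D_2=0$. The calculus therefore cannot be obtained simply by taking exterior powers of $T_1$.

\section{Convergence of the Hodge Laplacians}\label{secconv}

In this section $\nu=(1-\theta)\mu+\theta\rho$ is as in Theorem~\ref{main}, with $\theta\le1/2$. Limits are taken along an arbitrary sequence $\e\to0$.

\subsection{Covariances along the tangent spaces}

Let $G$ be an event of probability $1-\theta$. Let $X$ have law $\mu$ given $G$, and law $\rho$ given its complement. With $\xi$ an independent standard Gaussian vector, put $Z=X+\sqrt\e\,\xi$. Given $(G,X,Z)$, draw $Y$ from $\gamma(Z-y)\,d\nu(y)/q(Z)$. Then $Y$ has law $p(x,y)\,d\nu(y)$ given $X=x$. Also $(Y,Z)$ has the same law as $(X,Z)$, so $\xi'=(Z-Y)/\sqrt\e$ is a standard Gaussian vector independent of $Y$. Define
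\begin{align*}
\sigma&=\E[\xi\mid Z]=\E[\xi'\mid G,X,Z]=-\sqrt\e\,\nabla\log q(Z),\\
\zeta&=(Y-X)/\sqrt{2\e}=(\xi-\xi')/\sqrt2,\\
u&=\sqrt{2\e}\,\nabla_x\log p(X,Y)=\sqrt2\,\E[\xi\mid X,Y].
\end{align*}
All moments of $\sigma$, $\zeta$ and $u$ are bounded independently of $\e$ and $\nu$. Writing $\E_x$ and $\Cov_x$ for expectation and covariance given $X=x$, we introduce the matrices
\[
J(x)=\Cov_x(u,u),\qquad B(x)=\Cov_x(u,\zeta),\qquad\Sigma(x)=\Cov_x(\zeta,\zeta).
\]
We have $\E_xu=0$, and Jensen's inequality gives the Fisher information bound
\begin{equation}\label{fisher}
0\le J(x)\le2\,\Id\qquad\text{for every }x.
\end{equation}

\begin{lemma}[tangential covariances]\label{cov}
With $\Pi=\Pi_1(x)$, the matrix fields $J\Pi$, $\Pi B\Pi$ and $\Pi\Sigma\Pi$ converge to $\Pi$ in $L^r(\mu)$ for every $r<\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{key}
1_G\,\Pi_1(X)\sigma\longrightarrow0\quad\text{in }L^2.
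\end{equation}
Let $v\in D_1$. Applying \eqref{defdelta} to the function $x\mapsto\gamma(z-x)$ and dividing by $q(z)$ gives
\begin{equation}\label{score}
\E[1_G\,v(X)\cdot\xi\mid Z]=\sqrt\e\;\E[1_G\,\delta v(X)\mid Z].
\end{equation}
For $w\in\Omega^1$ it follows that
\[
w(Z)\cdot\sigma=\E\big[(w(Z)-1_Gv(X))\cdot\xi\mid Z\big]+\sqrt\e\;\E[1_G\,\delta v(X)\mid Z].
\]
Since $w$ is bounded and Lipschitz, and $\xi$ is independent of $(G,X)$, we obtain $\limsup\|w(Z)\cdot\sigma\|_2\le\|w-v\|$. By density this holds for all $v\in H_1$. If $v\in H_1$ is bounded, then also
\[
\limsup\|(1_Gv(X)-w(Z))\cdot\sigma\|_2\le C\|v-w\|_{L^4(\mu)}.
\]
Letting $w\to v$ in $L^4(\mu)$, we find that $1_Gv(X)\cdot\sigma\to0$ in $L^2$. The columns of $\Pi_1$ are bounded elements of $H_1$, so \eqref{key} follows.

Given $(X,Y)$, the density of $Z$ is proportional to the integrand in \eqref{kernel}. Its logarithmic gradient is $(\sigma-\xi-\xi')/\sqrt\e$, which is a.s.\ conditionally integrable and hence has conditional mean zero. Therefore
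\[
u-\zeta=\E[\xi+\xi'\mid X,Y]/\sqrt2=\E[\sigma\mid X,Y]/\sqrt2 .
\]
The event $G$ is independent of $(Z,Y)$ given $X$, so \eqref{key} yields $1_G\Pi_1(X)(u-\zeta)\to0$ in $L^2$. Next,
\[
B(x)=\E_x[\xi(\xi-\xi')^\top]=\Id-\E_x[\xi\sigma^\top],
\]
so $B\Pi\to\Pi$ in $L^1(\mu)$ by \eqref{key}. Finally, the matrices
\[
J\Pi-B\Pi=\Cov_x(u,\Pi(u-\zeta)),\qquad\Pi\Sigma\Pi-\Pi B\Pi=\Cov_x(\Pi(\zeta-u),\Pi\zeta)
\]
tend to zero in $L^1(\mu)$ by the Cauchy--Schwarz inequality. The moment bounds show that $J$, $B$ and $\Sigma$ are bounded in every $L^r(\mu)$, which completes the proof.
\end{proof}

\subsection{The de Rham and Whitney maps}

\begin{lemma}[comparison of forms and cochains]\label{maps}
The maps $W_\e\colon C^k\to L_k$ have norm at most $2^{(k+1)/2}$. Their adjoints $I_\e\colon L_k\to C^k$ have the following properties, where $C$ depends only on $n$ and $k$.
\begin{enumerate}[(i)]
\item $\limsup\|R\omega-I_\e v\|\le C\|\omega-v\|$ for $\omega\in\Omega^k$ and $v\in H_k$.
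\item $W_\e I_\e v\to v$ in $L_k$ for $v\in H_k$. Hence $\ip{I_\e v,I_\e v'}\to\ip{v,v'}$ for $v,v'\in H_k$.
\item $\delta_\e I_\e v=I_\e\delta v$ for $v\in D_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $(G,X)$, let $Y_0,\dots,Y_k$ be independent copies of $Y$. Let $\widehat C^k$ be the $L^2$ space of functions of $(G,X,Y_0,\dots,Y_k)$, normalized by the constant in \eqref{norm}. It contains $C^k$ isometrically. For a vector-valued function $a(X,Y)$, write $a_i=a(X,Y_i)$ and
\[
[a]=(a_1-a_0)\wedge\dots\wedge(a_k-a_0)=\sum_{i=0}^k(-1)^ia_0\wedge\dots\wedge\widehat{a_i}\wedge\dots\wedge a_k ,
\]
with $[a]=1$ if $k=0$. For two such functions and $v,v'\in\Lambda^k$, we have
\begin{equation}\label{gram}
\E_x\big[\ip{v,[a]}\ip{v',[b]}\big]=(k+1)!\,\ip{v,\Lambda^k\Cov_x(a,b)\,v'}.
\end{equation}
Indeed, we may center $a$ and $b$. Products of terms with different omitted indices then have mean zero. Each of the other $k+1$ products has mean $k!\,\ip{v,\Lambda^k\Cov_x(a,b)v'}$, by expansion of the determinants.

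For $v\in L_k$ define
\[
Uv=\frac{(2\e)^{k/2}}{k!}\frac{1_G}{1-\theta}\ip{v(X),[u]},\qquad
Sv=\frac{(2\e)^{k/2}}{k!}\frac{1_G}{1-\theta}\ip{v(X),[\zeta]},
\]
where $S$ will be applied only to bounded $v$. By \eqref{gram},
\begin{equation}\label{three}
(1-\theta)\big(\ip{Uv,Uv'},\ip{Uv,Sv'},\ip{Sv,Sv'}\big)=\big(\ip{v,\Lambda^kJ\,v'},\ip{v,\Lambda^kB\,v'},\ip{v,\Lambda^k\Sigma\,v'}\big).
\end{equation}
In particular $\|U\|\le2^{(k+1)/2}$, by \eqref{fisher}. For alternating $c$ we have
\[
W_\e c(x)=(2\e)^{-k/2}\E_x[c\,u_1\wedge\dots\wedge u_k]=\frac{(2\e)^{-k/2}}{k+1}\E_x\big[c\,[u]\big],
\]
so that $\ip{W_\e c,v}=\ip{c,Uv}$. Thus $W_\e$ is the restriction of $U^*$ to $C^k$, and $I_\e v$ is the orthogonal projection of $Uv$ onto $C^k$. This proves the norm bound.

For (i) we need three estimates. First, for $\omega\in\Omega^k$,
\[
R\omega=\frac{(2\e)^{k/2}}{k!}\ip{\omega(X),[\zeta]}+O\big(\max_i|Y_i-X|^{k+1}\big),
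\]
and $1_G/(1-\theta)\to1$ in $L^4$. The moment bounds give $\|R\omega-S\omega\|\to0$.

Second, let $v\in H_k$ be bounded. Lemma~\ref{tangent} allows us to replace $J,B,\Sigma$ in \eqref{three} by $\Pi J\Pi,\Pi B\Pi,\Pi\Sigma\Pi$ when $v'=v$. Lemma~\ref{cov} then gives $\|Uv-Sv\|\to0$.

Third, let $v\in L_k$ be bounded. Since $|\Lambda^k\Sigma|\le\E_x|\zeta|^{2k}$ in operator norm,
\[
\|Sv\|^2\le C\,\E\big[1_G|v(X)|^2(|\xi|^{2k}+|\xi'|^{2k})\big].
\]
The term with $\xi$ is at most $C\|v\|^2$, by independence. If $f$ is bounded and Lipschitz, then
\[
\E[f(X)|\xi'|^{2k}]=\E[f(Y)|\xi'|^{2k}]+O(\sqrt\e)\longrightarrow\E|\xi|^{2k}\int f\,d\mu .
\]
Approximating $|v|^2$ by such functions in $L^2(\mu)$, we conclude that $\limsup\|Sv\|\le C\|v\|$.

Now let $\omega\in\Omega^k$ and $v\in H_k$, and let $v'\in H_k$ be a bounded truncation of $v$. Write
\[
R\omega-Uv=(R\omega-S\omega)+S(\omega-v')+(Sv'-Uv')+U(v'-v).
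\]
Applying the three estimates and letting $v'\to v$, we get
\begin{equation}\label{lift}
\limsup\|R\omega-Uv\|\le C\|\omega-v\|.
\end{equation}
Projection onto $C^k$ gives (i).

Letting $\omega\to v$ in \eqref{lift} shows that $\|Uv-I_\e v\|\to0$. Moreover, $U^*Uv=(1-\theta)^{-1}\Lambda^k(J\Pi)v$ tends to $v$, by Lemma~\ref{cov}, \eqref{fisher} and dominated convergence. This proves (ii).

For (iii), let $c\in C^{k-1}$ be bounded. Derivatives in $x$ fall only on the first Gaussian in \eqref{kernel}, and $\int|\partial_x^\beta p(x,y)|\,d\nu(y)\le\|\partial^\beta\gamma\|_{L^1}$. Hence $W_\e c\in\Omega^{k-1}$. In $W_\e d_\e c$, the terms omitting $y_i$ with $i\ge1$ vanish, because $\int d_xp(x,y)\,d\nu(y)=0$. The term omitting $y_0$ is $dW_\e c$. Therefore
\[
\ip{c,\delta_\e I_\e v}=\ip{W_\e d_\e c,v}=\ip{dW_\e c,v}=\ip{W_\e c,\delta v}=\ip{c,I_\e\delta v}.
\]
Bounded cochains are dense, so (iii) follows.
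\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secproof}

For $c_\e\in C^k$ and $v\in H_k$, write $c_\e\sim v$ if $\|c_\e-I_\e v\|\to0$. We use repeatedly that the operators $(1+\delta_\e d_\e)^{-1}\delta_\e$, $(1+d_\e\delta_\e)^{-1}d_\e$ and $(1+\Delta_{k,\e})^{-1}d_\e$ are contractions.

We begin by observing that for each $a\in\dom d$ there are cochains with
\begin{equation}\label{recovery}
c_\e\sim a,\qquad d_\e c_\e\sim da .
\end{equation}
Indeed, Lemma~\ref{graph} gives smooth forms with $(\omega_m,d\omega_m)\to(a,da)$ in $L_k\times L_{k+1}$. By Lemma~\ref{maps}(i), we may take $c_\e=R\omega_{m(\e)}$ with $m(\e)\to\infty$ slowly enough.

Next we treat the resolvents. Let $f\in H_k$ and $a=(1+\delta d)^{-1}f$, and choose $c_\e$ as in \eqref{recovery}. By Lemma~\ref{maps}(iii),
\[
(1+\delta_\e d_\e)c_\e=I_\e f+(c_\e-I_\e a)+\delta_\e(d_\e c_\e-I_\e da).
\]
Hence $(1+\delta_\e d_\e)^{-1}I_\e f\sim a$. Similarly, for $k\ge1$ let $b=(1+d\delta)^{-1}f$, and choose $c'_\e\sim\delta b$ with $d_\e c'_\e\sim d\delta b$. Then
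\[
(1+d_\e\delta_\e)I_\e b=I_\e f+(d_\e c'_\e-I_\e d\delta b)+d_\e(I_\e\delta b-c'_\e),
\]
so $(1+d_\e\delta_\e)^{-1}I_\e f\sim b$. For $k=0$ this last relation is trivial. By \eqref{split} we obtain $(1+\Delta_{k,\e})^{-1}I_\e f\sim(1+\Delta_k)^{-1}f$, and iteration gives the same for all powers of the resolvent. Every admissible $F$ is a uniform limit of polynomials in $(1+\lambda)^{-1}$ without constant term. Thus
\begin{equation}\label{tang}
F(\Delta_{k,\e})I_\e f\sim F(\Delta_k)f\qquad\text{for all }f\in H_k.
\end{equation}

It remains to control the bounded sequence $r_\e=R\omega-I_\e\Pi_k\omega$. For $k=0$ it tends to zero, by Lemma~\ref{maps}(i). For $k\ge1$, we apply Lemma~\ref{graph} to the pair $(0,\omega-\Pi_k\omega)$. Given $\tau>0$, it provides $\beta\in\Omega^{k-1}$ with $\|\beta\|\le\tau$ and $\|\omega-d\beta-\Pi_k\omega\|\le\tau$. Now
\[
r_\e=d_\e R\beta+\big(R(\omega-d\beta)-I_\e\Pi_k\omega\big).
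\]
By Lemma~\ref{maps}(i), the norms of $R\beta$ and of the bracket have upper limits at most $C\tau$. Hence $(1+\Delta_{k,\e})^{-1}r_\e\to0$, and so $F(\Delta_{k,\e})r_\e\to0$. Together with \eqref{tang}, this gives
\[
F(\Delta_{k,\e})R\omega\sim F(\Delta_k)\Pi_k\omega .
\]
Lemma~\ref{maps}(ii) now yields \eqref{strong}. To obtain \eqref{weak}, write $F=F_1F_2$ with both factors vanishing at infinity, and apply the same lemma to $\ip{F_1(\Delta_{k,\e})R\omega',F_2(\Delta_{k,\e})R\omega}$. \qed

\section{Data-driven approximation}\label{secdata}

In this section $\mu$ is supported in a closed cube $\mathcal K$, and $\mu_N$ is the empirical measure of $x_1,\dots,x_N$. We denote by $m_\e(\nu)$ the left-hand side of \eqref{weak} for the complex built from $\nu$, and by $m$ its right-hand side. For finitely supported $\nu$, the number $m_\e(\nu)$ is the result of a finite matrix computation.

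\subsection{Consistency}

\begin{theorem}[consistency from samples]\label{data}
The following hold, simultaneously for all $k$, $F$, $\omega$ and $\omega'$.
\begin{enumerate}[(i)]
\item Suppose that the $x_i$ lie in $\supp\mu$ and $\mu_N\to\mu$ weakly, as along a typical orbit of an ergodic system. Then
\[
\lim_{\e\to0}\limsup_{N\to\infty}|m_\e(\mu_N)-m|=0 .
\]
\item Suppose that the $x_i$ are independent with law $\mu$, and that $\mu(B(x,r))\ge cr^D$ for $x\in\supp\mu$ and $r\le1$. If $\e_N\to0$ and $N\e_N^D/\log N\to\infty$, then $m_{\e_N}(\mu_N)\to m$ almost surely.
\item Suppose that the $x_i$ are independent with law $\mu$, and $\mu$ is arbitrary. Divide $\mathcal K$ into cubes of side $h_N$, let $g_N$ be the uniform measure on their centers, and put $\nu_N=(1-\theta_N)\mu_N+\theta_Ng_N$. If
\[
\e_N\to0,\qquad\theta_N\to0,\qquad h_N/\e_N\to0,\qquad N\theta_Nh_N^n/\log N\to\infty,
\]
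then $m_{\e_N}(\nu_N)\to m$ almost surely.
\end{enumerate}
\end{theorem}

In (iii) the parameters can be fixed in advance as powers of $N$, so one procedure is consistent for all measures on $\mathcal K$. The proof rests on the following comparison.

\begin{lemma}[stability]\label{stab}
Let $\nu,\nu'$ be probability measures on $\mathcal K$. Suppose that both are carried by finitely many disjoint Borel cells $Q$ of diameter at most $h$, with $\nu(Q)>0$ and $|\nu'(Q)/\nu(Q)-1|\le\tau$. Along any sequence of such data with $\e\to0$, $h/\e\to0$ and $\tau\to0$, we have $m_\e(\nu')-m_\e(\nu)\to0$.
\end{lemma}

\begin{proof}
For $x,y\in\mathcal K$, and for either measure, the integrand in \eqref{kernel} has the form
\[
(2\pi\e)^{-n/2}\exp\big(-[\,|z|^2/2+O(1+|z|)\,]/\e\big),
\]
with a constant depending only on $\mathcal K$. Outside a fixed ball it therefore contributes a fraction $O(e^{-1/\e})$ of the integral. For $z$ inside that ball, moving $x$ within a cell changes $\gamma(x-z)$ by a factor $e^{O(h/\e)}$. It follows in turn that $q$ on this ball, $p$, and $w_k$ change by factors $1+o(1)$, uniformly, when $\nu$ is replaced by $\nu'$ and points are moved within their cells.

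By polarization and uniform approximation, it suffices to treat $\omega'=\omega$ and $F(\lambda)=(1+t\lambda)^{-1}$ with $t>0$. Here we use that $\|R\omega\|$ is bounded independently of the measure, by the moment bounds for $\zeta$. Identity \eqref{split} gives
\begin{equation}\label{var}
\ip{c,(1+t\Delta_{k,\e})^{-1}c}=\min_{a\in C^{k-1}}\big(\|c-d_\e a\|^2+t^{-1}\|a\|^2\big)-\min_{b\in C^k}\big(\|c-b\|^2+t\|d_\e b\|^2\big),
\end{equation}
where $C^{-1}=0$. Both minima are at most $\|c\|^2$.

Choose a point in each cell, let $\bar y$ be the point chosen in the cell of $y$, and put $c(y_0,\dots,y_k)=R\omega(\bar y_0,\dots,\bar y_k)$. Then $|c-R\omega|$ is $O(h)$ for $k=0$, and $O(h(h+\max_i|y_i-y_0|)^{k-1})$ for $k\ge1$. So $\|c-R\omega\|=O(h/\sqrt\e)$ in both complexes, and it is enough to compare \eqref{var} for this $c$.

In both complexes, replace the weights in degrees $k-1$, $k$, $k+1$ by the weights of $\nu$ evaluated at the chosen points. Also rescale $\nu'$ on each cell to have mass $\nu(Q)$. The norms, and hence the minima, change by factors $1+o(1)$. After this change, averaging each variable over its cell is an orthogonal projection that commutes with $d_\e$ and fixes $c$. The minima are thus attained by cochains constant on products of cells, and they coincide for the two complexes.
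\end{proof}

\begin{proof}[Proof of Theorem~\ref{data}]
For (i), partition $\supp\mu$ into cells of diameter at most $\e^2$, with positive mass and $\mu$-null boundary. For all large $N$, the measures $\mu$ and $\mu_N$ satisfy the hypothesis of Lemma~\ref{stab} with $\tau=\e$. Theorem~\ref{main} completes the argument.

For (ii) and (iii) we use Bernstein's inequality: if $s\ge\mu(Q)$ and $\tau\le1$, then
\[
\mathbb P\big(|\mu_N(Q)-\mu(Q)|>\tau s\big)\le2e^{-N\tau^2s/3}.
\]
In (ii), choose $h_N=o(\e_N)$ with $Nh_N^D/\log N\to\infty$. Take $\nu=\mu$ and the Voronoi cells of a maximal $h_N$-separated subset of $\supp\mu$. In (iii), take $\nu=(1-\theta_N)\mu+\theta_Ng_N$ and the cubes of the grid. In both cases $N\min_Q\nu(Q)/\log N\to\infty$, so there are eventually at most $N$ cells. We apply the inequality with $s=\nu(Q)$ in (ii) and $s=\nu(Q)/(1-\theta_N)$ in (iii). By the Borel--Cantelli lemma, the hypothesis of Lemma~\ref{stab} holds almost surely for large $N$, with some $\tau_N\to0$. Theorem~\ref{main} applies to $\nu$ in both cases.
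\end{proof}

\subsection{Galerkin method for the eigenvalues}

Let $(\nu_l,\e_l)$ be a sequence with $\nu_l\to\mu$ weakly, along which \eqref{weak} holds for all $F,\omega,\omega'$. Theorems~\ref{main} and~\ref{data} provide such sequences. Fix forms $e_1,e_2,\ldots\in\Omega^k$ with dense span in $L_k$. The monomial forms, cut off outside $\mathcal K$, serve for every $\mu$. As in the SEC, the $e_a$ need not be linearly independent in $L_k$. Define the $M\times M$ matrices
\[
\mathbf A_{ab}=\ip{Re_a,(1+\Delta_{k,\e_l})^{-1}Re_b},\qquad\mathbf G_{ab}=\int\ip{e_a,e_b}\,d\nu_l ,
\]
and let $\kappa_0\ge\kappa_1\ge\cdots$ be the eigenvalues of $\mathbf A\vec a=\kappa(\mathbf G+M^{-1}\Id)\vec a$.

\begin{corollary}[recovery of the eigenvalues]\label{eig}
For every $j$ and $k$,
\[
\lim_{M\to\infty}\lim_{l\to\infty}\kappa_j=\frac1{1+\lambda_{j,k}} .
\]
Moreover, the $j$-th min-max value of $\Delta_{k,\e_l}$ has upper limit at most $\lambda_{j,k}$.
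\end{corollary}

\begin{proof}
The bounded operator $K=(1+\Delta_k)^{-1}\Pi_k$ on $L_k$ has max-min values $(1+\lambda_{j,k})^{-1}$. For fixed $M$ the two matrices converge. So $\kappa_j$ tends to the maximum, over $(j+1)$-dimensional subspaces of $\R^M$, of the minimum of
\[
\frac{\ip{\omega,K\omega}}{\|\omega\|^2+|\vec a|^2/M},\qquad\omega=\sum_{b\le M}a_be_b .
\]
This number is at most $(1+\lambda_{j,k})^{-1}$. It tends to that value as $M\to\infty$, because the $e_b$ have dense span.

For the second claim, let $\lambda>\lambda_{j,k}$, and choose a continuous $F$ that is positive exactly on $[0,\lambda)$ and zero elsewhere. Then $F(\Delta_k)$ has rank at least $j+1$, so some $j+1$ of the forms $F(\Delta_k)\Pi_ke_b$ are independent. By \eqref{weak} for $F^2$, the corresponding cochains $F(\Delta_{k,\e_l})Re_b$ are independent for large $l$. They lie in the spectral subspace of $[0,\lambda)$.
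\end{proof}

Proposition~\ref{single} shows that $M$ cannot be tied to the sample size by a rule that works for all measures.

\section{The Lorenz 63 attractor}\label{seclor}

Let
\[
V(x)=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big),
\]
let $\mathcal A$ be the attractor, and let $\mu$ be its SRB measure. We cut $V$ off far from $\mathcal A$, so that its flow $\Phi_t$ is complete and preserves the spaces $\Omega^k$.

\subsection{Dynamical properties}

We use the following consequences of Tucker's theorem \cite{Tu}.

\begin{enumerate}[(L1)]
\item The set $\mathcal A$ is compact and has zero volume, and its only equilibrium is the origin. It carries a continuous invariant field of planes $E$, containing $V$, with $|\det D\Phi_{-t}|_E|\le Ce^{-bt}$ for $t\ge0$ and some $b>0$. See \cite{APPV} and \cite[Section~2]{AMV}.
\item The measure $\mu$ is ergodic and has support $\mathcal A$. Its conditional measures on the strong unstable curves have positive continuous densities. These curves are tangent to $E$ and, almost everywhere, transverse to $V$. See \cite{APPV} and \cite[Corollary~6.1.4]{LY}.
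\item Near the origin, $C^1$ coordinates $(y_1,y_2,y_3)\in[-1,1]^3$ make the flow linear and diagonal. The rates are $\lambda_u=(\sqrt{1201}-11)/2$ for $y_1$ and $\lambda_s=-8/3$ for $y_3$. The return map to $\{y_3=1\}$ has a $C^1$ stable foliation containing $\{y_1=0\}$. In the quotient coordinate $s$, which is comparable to $y_1$, the return time is $\lambda_u^{-1}\log(1/|s|)+O(1)$. The quotient map is uniformly expanding, with derivative $|s|^{\alpha-1}g(s)$, where $\alpha=-\lambda_s/\lambda_u$ and $g$ is positive and H\"older. The measure $\mu$ is the suspension of a measure that projects to the absolutely continuous invariant measure of the quotient map. See \cite[Section~2]{AMV}.
\end{enumerate}

The numerical values of the parameters enter through the inequality $\alpha=0.225\ldots<1/4$.

\begin{lemma}\label{moment}
We have $\int|V|^{-4}\,d\mu<\infty$.
\end{lemma}

\begin{proof}
The reciprocal of the derivative of the quotient map is piecewise H\"older, so its invariant density is bounded, by Keller's theorem \cite{Ke}. An orbit starting from $(y_1,y_2,1)$ leaves the cube at time $\lambda_u^{-1}\log(1/|y_1|)$. Until then its third coordinate is at least $|y_1|^\alpha$. It then returns to the section within bounded time, and so stays a fixed distance from the origin. Hence $|V|\ge c|s|^\alpha$ until the return, and
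\[
\int|V|^{-4}\,d\mu\le C\int_{-1}^1|s|^{-4\alpha}\big(1+\log(1/|s|)\big)\,ds<\infty.\qedhere
\]
\end{proof}

\begin{lemma}[backward alignment with the flow]\label{align}
There are linear functionals $\eta_x$ on $E(x)$ with $\int|\eta_x|^2\,d\mu<\infty$, and functions $r_t\to0$ in $L^2(\mu)$ as $t\to\infty$, such that for $\mu$-a.e.\ $x$,
\[
\big|D\Phi_{-t}(x)e-\eta_x(e)V(\Phi_{-t}x)\big|\le r_t(x)|e|\qquad\text{for all }e\in E(x).
\]
\end{lemma}

\begin{proof}
The vectors $e_t=D\Phi_{-t}(x)e$ and $V_t=V(\Phi_{-t}x)$ solve the same equation $\dot y=-A_ty$, where $A_t=DV(\Phi_{-t}x)$ is bounded. Write $e_t=a_tV_t+n_t$ with $n_t\perp V_t$. By (L1),
\[
|n_t||V_t|=|e_t\wedge V_t|\le Ce^{-bt}|e| .
\]
Differentiating the decomposition and the relation $n_t\cdot V_t=0$ gives $\dot a_t|V_t|^2=-A_tn_t\cdot V_t-n_t\cdot A_tV_t$. Hence $|\dot a_t|\le Ce^{-bt}|V_t|^{-2}|e|$. By Lemma~\ref{moment} and invariance of $\mu$, the $L^2(\mu)$ norm of $|V_t|^{-2}$ is finite and independent of $t$. Therefore $\eta_x(e)=\lim_{t\to\infty}a_t$ exists a.e., and we may take
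\[
r_t=Ce^{-bt}|V_t|^{-1}+C\int_t^\infty e^{-bt'}|V_{t'}|^{-2}\,dt' .
\]
We also have $|\eta_x|\le|V(x)|^{-1}+r_0(x)$. Minkowski's inequality gives both claims.
\end{proof}

\subsection{Proof of Theorem~\ref{lorenz}}\label{seclorproof}

Let $\Psi_t$ be the pushforward of $k$-vector fields by $\Phi_{-t}$. Since $\mu$ is invariant, $\ip{\omega,\Psi_tv}=\ip{\Phi_{-t}^*\omega,v}$. So $\Psi_t$ is a strongly continuous group on $L_k$ that preserves $D_k$ and commutes with $\delta$. In particular, the fields $T_k$ are invariant under the flow. Invariance of $\mu$ also gives $V\in D_1$ and $\delta V=0$. Put
\[
K_tv=\int_0^tV\wedge\Psi_{t'}v\,dt'=\int_0^t\Psi_{t'}(V\wedge v)\,dt' .
\]
Integrate Cartan's formula $\frac{d}{dt}\Phi_{-t}^*\omega=-\Phi_{-t}^*(\iota_Vd\omega+d\iota_V\omega)$ in time and pair it with $v\in D_k$. This shows that $K_tv\in D_{k+1}$ and
\begin{equation}\label{homotopy}
v-\Psi_tv=\delta K_tv+K_t\delta v .
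\end{equation}

\emph{Part (i).} De Philippis and Rindler proved the following \cite[Corollary~1.12]{DR}. Suppose that a measure on $\R^n$ is absolutely continuous with respect to the mass measures of $n$ normal 1-currents, whose directions span $\R^n$ almost everywhere for that measure. Then it is absolutely continuous with respect to volume. If $\dim T_1=3$ on a set of positive measure, then three fields in $D_1$ are independent on such a set. The restriction of $\mu$ to that set would be absolutely continuous, contrary to (L1). So $\dim T_1\le2$ a.e., and $T_3=0$ by Lemma~\ref{tangent}.

By (L2), we can select unstable arcs on which length and conditional density are bounded below. This gives a measurable family of disjoint unit-speed arcs $c_a\colon[0,\ell]\to\mathcal A$ and a nonzero finite measure $\pi$ on the indices, such that the image of $dt\,d\pi(a)$ under $(t,a)\mapsto c_a(t)$ is at most $\mu$. Choose a nonzero $\chi\in C_c^1(0,\ell)$, and define a bounded field $v$ by
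\[
\ip{\omega,v}=\iint\chi(t)\,\omega(c_a'(t))\,dt\,d\pi(a).
\]
Integration by parts gives $|\ip{df,v}|\le C\|f\|_{L^1(\mu)}$, so $v\in D_1$. On a set of positive measure, $v$ and $V$ span $E$. On this set $T_1=E$, and by ergodicity $T_1=E$ almost everywhere. The field $V\wedge v=\lim_{t\to0}K_tv/t$ is a nonzero element of $H_2$. Since $T_2\subset\Lambda^2E$, ergodicity gives $T_2=\Lambda^2E$ a.e.

\emph{Part (ii).} The space $\Omega^0$ is dense in $L^2(\mu)$ and invariant under the flow. It is therefore a core for the skew-adjoint generator $f\mapsto Vf$ of the Koopman group. If $df=0$, then $f$ is orthogonal to $\delta(hV)=-Vh$ for all $h\in\Omega^0$. So $f$ is invariant, hence constant, and $\dim\ker\Delta_0=1$.

By (i) and (L1), the norm of $\Psi_t$ on $H_2$ is at most $Ce^{-bt}$. Hence $K_t$ converges in norm to a bounded operator $K_\infty\colon H_1\to H_2$. For $w\in D_2$ we have $K_tw\in H_3=0$, so \eqref{homotopy} gives
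\begin{equation}\label{inverse}
w=K_\infty\delta w .
\end{equation}
Thus $\|w\|\le C\|\delta w\|$. It follows that $\Delta_2\ge C^{-2}$ and that $\delta D_2$ is closed. Since $K_\infty V=0$, identity \eqref{inverse} also shows that $V\notin\delta D_2$.

Now let $v\in D_1$ satisfy $\delta v=0$. Then $\eta(v)\in L^1(\mu)$, and Lemma~\ref{align} gives
\[
\big\|\Psi_tv-(\eta(v)\circ\Phi_t)V\big\|_{L^1(\mu)}\le\|r_t\|\,\|v\|\longrightarrow0 .
\]
By the mean ergodic theorem, the time averages of $\Psi_tv$ converge in $L^1(\mu)$ to $aV$, where $a=\int\eta(v)\,d\mu$. For $\omega\in\Omega^1$, identity \eqref{homotopy} reads $\ip{\omega,v-\Psi_tv}=\ip{d\omega,K_tv}$. Averaging in time and passing to the limit, we obtain
\[
\ip{\omega,v-aV}=\ip{d\omega,K_\infty v}.
\]
So $K_\infty v\in D_2$ and $v=aV+\delta K_\infty v$. We have proved that
\begin{equation}\label{cycles}
\{v\in D_1:\delta v=0\}=\R V\oplus\delta D_2 ,
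\end{equation}
where the sum is direct. As $\delta D_2$ is closed, $\dim\ker\Delta_1=1$.

\emph{Part (iii).} Let $h\in\Omega^0$. By (i) and Lemma~\ref{align},
\[
\|\Pi_1\nabla(h\circ\Phi_{-t})\|^2=\int|\eta|^2\,(Vh)^2\circ\Phi_{-t}\,d\mu+o(1)\qquad(t\to\infty).
\]
By the ergodic theorem, the time average of this expression tends to $\|\eta\|^2\|Vh\|^2$.

Fix $j$ and $\tau>0$. Since the origin lies in $\supp\mu$, for every $L$ the return time in (L3) exceeds $L$ on a set of positive measure. Over this set, take $j+1$ bump functions of the time since the last return, supported in disjoint intervals of length $L/(j+1)$. They are orthogonal, and satisfy $\|Vh\|\le C(j+1)\|h\|/L$. Taking $L$ large and using the core property, we find orthonormal $h_0,\dots,h_j\in\Omega^0$ with $\sum_i\|Vh_i\|^2\le\tau$. The functions $h_i\circ\Phi_{-t}$ are still orthonormal, and for some $t$ the sum of their energies is at most $(\|\eta\|^2+1)\tau$. Hence $\lambda_{j,0}=0$.

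Since $\ker\Delta_0$ is one-dimensional, the spectral subspace of $\Delta_0$ for each interval $(0,\tau)$ is infinite-dimensional. The operator $d$ maps it injectively into the corresponding subspace of $\Delta_1$, so $\lambda_{j,1}=0$ for all $j$. The last assertion follows from Corollary~\ref{eig}. \qed

\begin{remark}
Let $\omega$ be a smooth 1-form, closed near $\mathcal A$, with $\int\omega(V)\,d\mu=0$. By \eqref{cycles}, $\Pi_1\omega$ is orthogonal to $\ker\delta$, so it is an $L^2$ limit of exact forms. This applies to a nontrivial linear combination of the angle forms around the two holes. The harmonic form that survives measures mean winding along the flow. By (iii), it is not separated from the rest of the spectrum. This agrees with the eigenvalues $0.0011$, $0.0017$, $0.0030$, $0.0072,\ldots$ reported in \cite{BG}, which show no clear gap after the second, although they were computed by a different discretization.
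\end{remark}

\section{Discussion}\label{secdisc}

We have shown that a kernel construction of the exterior calculus converges without any assumption on the geometry of the data. The manifold hypothesis is needed only to identify the limit with the classical calculus. On the Lorenz attractor the limit is a two-dimensional calculus along the center-unstable planes. In it, the flow generates all 1-cycles modulo boundaries. The two holes seen at a fixed resolution do not both persist, and counting small eigenvalues at a small bandwidth does not give the Betti number.

The generality has costs. We obtain no rate of convergence. The cochain Laplacians may have additional small eigenvalues whose eigenvectors are asymptotically invisible to smooth forms, and the Galerkin step is there to remove them. We have not tried to make the complex sparse or to optimize the bandwidths. Finally, the time scale is the diffusive one. If the support is compact and totally disconnected, then $H_1=0$ and $\Delta_0=0$. Anomalous diffusions, such as Brownian motion on the Sierpi\'nski gasket, live on other time scales and are not addressed here.

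It would be of interest to find geometric conditions on $\mu$ that exclude the additional eigenvalues, and to decide when $\ker\Delta_k$ agrees with the cohomology of the support. For the Lorenz attractor, the next question is the rate at which the eigenvalues in Theorem~\ref{lorenz}(iii) tend to zero.

\appendix
\section{Two obstructions to universal convergence}\label{app}

Both results use Baire's theorem on the complete space of probability densities with the $L^1$ metric. Arguments of this kind in estimation go back to Le Cam and Schwartz \cite{LS}.

For the first, let $P_\e$ be the diffusion maps operator used in \cite{BG}. The kernel $e^{-|x-y|^2/4\e}$ is divided by its $\mu$-integral in each variable, and is then normalized to be Markov. Put $\mathcal L_\e=(\Id-P_\e)/\e$.

\begin{proposition}[failure of the endpoint normalization]
Let $f(x)=x_1$. For a residual set of densities on the unit circle, the ratio
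\[
g_\e=\int f\,(1+\mathcal L_\e)^{-1}f\,d\mu\Big/\int f^2\,d\mu
\]
has no limit as $\e\to0$.
\end{proposition}

\begin{proof}
For fixed $\e$, the ratio is continuous in the density. The resolvent is a contraction in the supremum norm on $\supp\mu$. For a smooth positive density, $\mathcal L_\e f\to f$ uniformly \cite{CL}, so $g_\e\to1/2$.

Suppose instead that the density is a positive constant on each of finitely many disjoint closed arcs of length at most $\ell$, and zero elsewhere. On the support, $f$ is within $\ell$ of a locally constant function $h$, and $\mathcal L_\e h\to0$ uniformly. Hence $|(1+\mathcal L_\e)^{-1}f-f|\le2\ell+o(1)$ there. Any density can be approximated by such densities with $\ell$ arbitrarily small.

For each $m$, the sets $\{g_\e<0.6\text{ for some }\e<1/m\}$ and $\{g_\e>0.9\text{ for some }\e<1/m\}$ are therefore open and dense. On the intersection of all of them, $g_\e$ diverges.
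\end{proof}

\begin{proposition}[no single limit for eigenvalues]\label{single}
Let $1\le k\le n-1$. No sequence of estimators $\hat\lambda_N(x_1,\dots,x_N)$, based on independent samples, converges in probability to $\lambda_{0,k}$ for every density on the unit cube of $\R^n$.
\end{proposition}

\begin{proof}
The expectation of $\min(|\hat\lambda_N|,1)$ is continuous in the density. If the estimators were consistent, $\min(\lambda_{0,k},1)$ would be a pointwise limit of continuous functions, and so would have a point of continuity.

Densities that are constant on each of finitely many disjoint small closed balls, and zero elsewhere, are dense by the Vitali covering theorem. By Example~\ref{smooth}, $\Delta_k$ is then a direct sum of absolute Hodge Laplacians of balls. A ball has no cohomology in degree $k$, so scaling gives $\lambda_{0,k}\ge1$ when the radii are small. On the other hand, we can add to such a density an arbitrarily small uniform mass on a tubular neighborhood of a $k$-sphere, disjoint from the balls. The Hodge theorem then gives $\lambda_{0,k}=0$. Thus $\min(\lambda_{0,k},1)$ takes each of the values $0$ and $1$ on a dense set, a contradiction.
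\end{proof}

\end{document}
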